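\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbf F}
\renewcommand{\P}{\mathbf P}
\newcommand{\G}{\mathbf G}
\renewcommand{\H}{\mathbf H}
\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Null}{\mathsf{Null}}
\newcommand{\Grid}{\mathsf{Grid}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\proofof}[2]{\medskip\noindent\textbf{Proof of Lemma~\ref{#1} (#2)}\ }

\title{The temporal logic of higher-dimensional Minkowski spacetime is highly undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

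\begin{document}
\maketitle

\begin{abstract}
We consider the Kripke frames given by Minkowski spacetime with $m\geq2$ space dimensions. We prove that their validities in the basic temporal language are undecidable, as conjectured by Hirsch and Reynolds. We then find the exact complexity in every case. With slower-than-light accessibility, validity is $\Pi^1_1$-complete. With lightspeed-or-slower accessibility, it is $\Pi^1_2$-complete for $m=2$ and $\Pi^2_1$-complete for $m\geq3$. These results hold for both the reflexive and the irreflexive relations. The same methods show that no two dimensions have the same temporal logic.
\end{abstract}

\section{Introduction}

Minkowski spacetime with $m$ space dimensions is the set $M_m=\R\times\R^m$ of events $(t,\vec r)$, in units for which light has speed $1$. It becomes a Kripke frame once we say which signals are allowed. The reflexive lightspeed-or-slower relation and the irreflexive slower-than-light relation are
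\[
(t,\vec r)\leq(t',\vec r')\iff|\vec r'-\vec r|\leq t'-t,\qquad
(t,\vec r)\prec(t',\vec r')\iff|\vec r'-\vec r|<t'-t.
\]
We write $<$ for the irreflexive part of $\leq$, and $\preceq$ for the reflexive closure of $\prec$. There are thus four frames in each dimension.

The basic \emph{modal} language detects little of this geometry. For every $m\geq1$, the logic of either reflexive frame is $\mathbf{S4.2}$, by work of Goldblatt \cite{Gol}, and the logic of $\prec$ is $\mathbf{OI.2}$, by work of Shapirovsky and Shehtman \cite{SS}. These logics are $\mathsf{PSPACE}$-complete \cite{Sha05}. Undecidability was known for a different, nontransitive, relation, namely accessibility at exactly the speed of light \cite{Sha10}.

For the basic \emph{temporal} language, the case $m=1$ is well understood. Validity is $\mathsf{PSPACE}$-complete, as Hirsch and Reynolds proved for $<$ and $\leq$ \cite{HR}, and Hirsch and McLean proved for $\prec$ and $\preceq$ \cite{HM18}. Hirsch has since axiomatised the logic of $(M_1,<)$ \cite{Hir}. Hirsch and Reynolds conjectured that the higher-dimensional logics are all undecidable \cite{HR}; see also \cite{HM20}. The best lower bound we know of is $\mathsf{EXPTIME}$-hardness, obtained by Hirsch and McLean for all four relations and all $m\geq2$ \cite{HM22}. Here we prove the conjecture and complete the classification.

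\begin{theorem}\label{main}
Let $m\geq2$. The set of validities of the basic temporal language over $M_m$ is
\begin{enumerate}[(i)]
\item $\Pi^1_1$-complete for $\prec$ and for $\preceq$;
\item $\Pi^1_2$-complete for $<$ and for $\leq$, if $m=2$;
\item $\Pi^2_1$-complete for $<$ and for $\leq$, if $m\geq3$.
\end{enumerate}
In particular, none of these logics is decidable, or even recursively axiomatisable.
\end{theorem}

The main new observation is that a temporal formula can force a set to be a null hyperplane. The rigidity behind this is an elementary relative of Galloway's null splitting theorem \cite{Gal}. Moving along the light lines of suitable null hyperplanes then performs \emph{Euclidean reflections}, and these generate commuting translations. From \cite{HM22} we borrow the device of quantifying over the balls that past cones cut from a spacelike subspace.

The argument proceeds in the following steps.
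\begin{enumerate}
\item We give formulas that define null hyperplanes. (Section~\ref{s:null})
\item Two such hyperplanes meet in a Euclidean space, in which we define closure, reflections and balls. (Section~\ref{s:euclid})
\item Two translations yield a grid, and we encode a recurring tiling problem on it. This already proves the conjecture. (Section~\ref{s:tiling})
\item A slower-than-light model is captured by a countable \emph{sample} of its points, which gives (i). (Section~\ref{s:slow})
\item For (ii), we express well-foundedness on a line, and obtain a matching upper bound by compactness. (Section~\ref{s:two})
\item For (iii), we define addition of arbitrary sets of reals and interpret existential third-order arithmetic. (Section~\ref{s:three})
\end{enumerate}

Temporal formulas are known to separate $m=1$ from $m=2$ \cite{HR}, and Phillips separated the dimensions of \emph{integer} spacetime \cite{Phi}. Hirsch asks whether the higher dimensions of real spacetime can be separated \cite{Hir}. In Section~\ref{s:dim} we show that they all can. The lemmas are proved in the appendix.

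\section{Preliminaries and null hyperplanes}\label{s:null}

Formulas are built from propositional variables using $\neg$, $\vee$, $\F$ and $\P$, with $\G=\neg\F\neg$ and $\H=\neg\P\neg$. Given a valuation, we identify a formula with the set of points where it holds. We write $M$ for $M_m$. Any two points have a common $\prec$-upper bound, so $\G\H(\alpha\to\beta)$ expresses $\alpha\subseteq\beta$, and $\F\P\alpha$ expresses $\alpha\neq\emptyset$. A \textbf{specification} is a finite conjunction of such statements.

Hardness refers to computable many-one reductions. A set of numbers is $\Sigma^2_1$ if it is defined by a formula $\exists\mathcal X\subseteq\mathcal P(\N)\,\psi$, where $\psi$ is a formula of second-order arithmetic that may mention $\mathcal X$; its complement is then $\Pi^2_1$. We work with satisfiability, and hence with the $\Sigma$ classes. Replacing $\F\psi$ by $\psi\vee\F\psi$ and $\P\psi$ by $\psi\vee\P\psi$ throughout a formula reduces each reflexive frame to its irreflexive version. \emph{So it suffices to prove lower bounds for $\preceq$ and $\leq$, and upper bounds for $\prec$ and $<$.}

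Put $\ip{(t,\vec r)}{(t',\vec r')}=tt'-\vec r\cdot\vec r'$. A \textbf{null vector} is a nonzero $(t,\vec r)$ with $t=|\vec r|$, and a \textbf{light line} is a line parallel to a null vector. A \textbf{vertical line} is parallel to the time axis. For $A\subseteq M$, let $\down A$ be the open set $\{x\mid x\prec a\text{ for some }a\in A\}$, and define $\up A$ dually. Here and below, the \textbf{dual} is obtained by reversing time and exchanging $\F$ with $\P$. A \textbf{past set} is a set $D$ with $\down D\subseteq D$; its complement is a \textbf{future set}. We use the following standard facts and their duals.
\begin{enumerate}[(F1)]
\item If $x\leq y\prec z$ or $x\prec y\leq z$, then $x\prec z$. If $x<y<z$ and $x\not\prec z$, then $x,y,z$ lie on one light line.
\item Let $n$ be null. If $x\leq y$, then $\ip{y-x}n\geq0$, with equality only if $y-x\in\R n$. If $\ip{y-x}n>0$, then $x\prec y+sn$ for all large $s$.
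\item Let $D$ be a past set. Its interior and its closure $\overline D$ are closed downwards under $\leq$, and $\down\overline D$ is contained in its interior. Thus no two points of the boundary $\partial D$ are $\prec$-related, and if $x<y$ both lie in $\partial D$, so does the segment joining them. If $D\neq\emptyset,M$, then $\partial D$ is the graph of a continuous function giving $t$ in terms of $\vec r$.
\end{enumerate}

\begin{lemma}[rays]\label{l:ray}
Let $D$ be a past or future set. Suppose that for each $x\in\partial D$ there is $y\in\partial D$ with $x<y$. Then for each $x\in\partial D$ there is a null $n$ with $x+sn\in\partial D$ for all $s\geq0$.
\end{lemma}

A \textbf{null hyperplane} with \textbf{direction} $n$, a null vector, is a set $\{x\mid\ip xn=\kappa\}$. It is a disjoint union of light lines parallel to $n$. Its \textbf{past side} is given by $\ip xn<\kappa$ and its \textbf{future side} by $\ip xn>\kappa$.

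Fix a variable $q$ and put $\F^+\alpha=\F(\alpha\wedge q)\wedge\F(\alpha\wedge\neg q)$, with $\P^+\alpha$ dual. If $\F^+\alpha$ holds at $x$, then $\alpha$ holds at some accessible point \emph{other than} $x$. Whenever we construct a model, $q$ will hold at the points with rational time coordinate.

\begin{definition}
Over $\leq$, the specification $\Null(d,e)$ has auxiliary variables $b_1,b_2,b_3$, and says:
\begin{enumerate}[({A}1)]
\item $d,e,b_1,b_2,b_3$ are pairwise disjoint and cover $M$, and $d\neq\emptyset$;
\item $\F b_i=d\cup b_i$ and $\P b_i=e\cup b_i$, for each $i$;
\item $d\subseteq\F^+d$, $e\subseteq\P^+e$, and $b_i\subseteq\F^+b_i\cap\P^+b_i$ for each $i$.
\end{enumerate}
Over $\preceq$, it has auxiliary variables $a_1,a_2,a_1',a_2'$, and says:
\begin{enumerate}[(B1)]
\item $d$ and $e$ are disjoint and nonempty;
\item $\F\alpha\subseteq\alpha\subseteq\F^+\alpha$ for $\alpha=d,a_1,a_2$, and $e\cup a_1\cup a_2=M$;
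\item $a_i\cap d=a_i\cap\F(\neg a_i\wedge\neg e)$, for each $i$;
\item the duals of (B2) and (B3) hold, with $d,e$ exchanged and $a_i'$ in place of $a_i$.
\end{enumerate}
\end{definition}

\begin{lemma}[null hyperplanes]\label{l:null}
Work over $\leq$ or $\preceq$. If $m\geq1$ and $\Null(d,e)$ holds, then $d$ and $e$ are the past and future sides of a null hyperplane. Conversely, if $m\geq2$ and $d,e$ are the past and future sides of a null hyperplane, then the auxiliary variables can be interpreted so that $\Null(d,e)$ holds.
\end{lemma}

To \textbf{name} a null hyperplane $h$ is to add a copy of $\Null(d,e)$, in fresh variables apart from $q$, to the specification under construction, and to write $h$ for $\neg d\wedge\neg e$.

\section{From null hyperplanes to Euclidean geometry}\label{s:euclid}

In this section $m\geq2$ and the frame is reflexive. Name null hyperplanes $h_1,h_2$, with sides $d_1,e_1$ and $d_2,e_2$, and require $d_1\cap e_2\neq\emptyset$ and $e_1\cap d_2\neq\emptyset$. This says exactly that they are not parallel. Scale their directions so that $\ip{n_1}{n_2}=2$, and take an origin in $L=h_1\cap h_2$. Put $u=\ip x{n_1}$ and $v=\ip x{n_2}$, and let $\vec y\in\R^{m-1}$ be orthonormal coordinates for the component of $x$ in $L$. Then $\ip xx=uv-|\vec y|^2$, we have $h_1=\{u=0\}$ and $h_2=\{v=0\}$, and
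\begin{equation}\label{e:coords}
(u,v,\vec y)\leq(u',v',\vec y')\iff u\leq u',\quad v\leq v',\quad (u'-u)(v'-v)\geq|\vec y'-\vec y|^2.
\end{equation}
Making the inequalities strict gives $\prec$. We regard $L$ as the Euclidean space $\R^{m-1}$.

No two points of a null hyperplane are $\prec$-related. Nevertheless, information can be moved along its light lines in both frames. For a named $h$ with sides $d,e$, put
\[
\mathsf S_h\alpha=h\wedge\bigl(\P(h\wedge\H(d\to\F\alpha))\vee\F(h\wedge\G(e\to\P\alpha))\bigr).
\]

\begin{lemma}[sliding]\label{l:slide}
Let $h$ have direction $n$, and let $\alpha\subseteq h\cap h'$ for some null hyperplane $h'$ not parallel to $h$. Then $\mathsf S_h\alpha=\overline\alpha+\R n$.
\end{lemma}

Now name a third null hyperplane $h$, and require that both its sides meet $L$. Then $h$ is parallel to neither $h_1$ nor $h_2$, so its direction can be scaled to $(a,1/a,\vec c)$ with $a>0$ and $|\vec c|=1$. Its equation has the form
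\[
\tfrac12(u/a+av)=\vec y\cdot\vec c-\kappa .
\]
Hence $K=h\cap L$ is the hyperplane $\vec y\cdot\vec c=\kappa$ of $L$, and the sides of $h$ cut out the two open \textbf{sides} of $K$. Every hyperplane of $L$ arises in this way, with its sides in either order. We call this \textbf{naming $K$}.

Start at $\vec y\in L$, and put $\delta=\vec y\cdot\vec c-\kappa$. Follow a light line of $h_1$ as far as $h$, then a light line of $h$ as far as $h_2$, then a light line of $h_2$ back to $L$. The points visited are
\begin{equation}\label{e:reflect}
(0,0,\vec y),\qquad(0,2\delta/a,\vec y),\qquad(-2\delta a,0,\vec y-2\delta\vec c),\qquad(0,0,\vec y-2\delta\vec c).
\end{equation}
The net effect is the Euclidean reflection $\rho_K$ in $K$.

\begin{lemma}[Euclidean operations]\label{l:ops}
Let $K$ be a named hyperplane of $L$. Given formulas $\alpha,\beta$ defining subsets of $L$, we can compute formulas defining
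\begin{enumerate}[(i)]
\item the closure $\overline\alpha$;
\item the set $\rho_K(\overline\alpha)$;
\item the union $\mathsf B(\alpha,\beta)$ of all balls of positive radius in $L$ that meet $\alpha$ and avoid $\beta$, where balls are open over $\preceq$ and closed over $\leq$.
\end{enumerate}
Over $\leq$, we can also define
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item the set $\rho_K(\alpha)$;
\item if $m\geq3$, the union $\Diamond_K\alpha$ of all lines of $L$ perpendicular to $K$ that meet $\alpha$.
\end{enumerate}
Item (v) uses auxiliary variables, subject to a specification that can always be met.
\end{lemma}

From now on, every specification used for a lower bound tacitly names $h_1$ and $h_2$ as above.

\section{From tilings to temporal formulas}\label{s:tiling}

A \textbf{tile system} is a finite set $T$ with binary relations $H,V$. A \textbf{tiling} is a map $\theta\colon\N^2\to T$ with $(\theta(i,j),\theta(i+1,j))\in H$ and $(\theta(i,j),\theta(i,j+1))\in V$ for all $i,j$. Harel \cite{Har} proved that the following problem is $\Sigma^1_1$-complete: given a tile system and $\tau_0\in T$, is there a tiling with $\theta(0,j)=\tau_0$ for infinitely many $j$?

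Name hyperplanes $K_0,K_1,K_2$ of $L$, let $S$ be a side of $K_0$, and require $K_1\cup K_2\subseteq S$. The three hyperplanes are then parallel. So
\[
f=\rho_{K_1}\rho_{K_0}\qquad\text{and}\qquad g=\rho_{K_2}\rho_{K_0}
\]
are translations, and they commute. Let $w$ be the signed distance from $K_0$, scaled so that $f$ increases it by $1$. Then $S=\{w>0\}$, and $g$ increases $w$ by some $\eta>0$. Put $K_{ij}=f^ig^j(K_0)=\{w=i+j\eta\}$. By Lemma~\ref{l:ops}, the images of closed sets under $f$, $g$ and $g^{-1}$ are definable.

\begin{definition}
For a given tile system, $\Grid$ consists of the requirements above together with the following.
\begin{enumerate}[(G1)]
\item The variables $p_\tau$, for $\tau\in T$, are pairwise disjoint closed subsets of $L$, and their union contains $K_0$.
\item $f(p_\tau)\subseteq\bigcup_{(\tau,\tau')\in H}p_{\tau'}$ and $g(p_\tau)\subseteq\bigcup_{(\tau,\tau')\in V}p_{\tau'}$, for each $\tau$.
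\item The variable $c$ is closed, $K_0\cup g(c)\subseteq c\subseteq K_0\cup S$, and $g^{-1}(\overline{c\cap S})\subseteq c$.
\end{enumerate}
\end{definition}

\begin{lemma}[grids]\label{l:grid}
In any model of $\Grid$, we have $c=\bigcup_jK_{0j}$, and there is a tiling $\theta$ with $K_{ij}\subseteq p_{\theta(i,j)}$ for all $i,j$. Conversely, every tiling arises from a model of $\Grid$ with $\eta=\sqrt2$.
\end{lemma}

We can now settle the conjecture.

\begin{theorem}\label{t:hard}
For each $m\geq2$ and each of the four accessibility relations, validity over $M_m$ is $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
Work in a reflexive frame. Given a tile system and $\tau_0$, add to $\Grid$ that $c\cap p_{\tau_0}$ is nonempty and is the union of pairwise disjoint closed sets $c_0,c_1,c_2$ satisfying
\begin{equation}\label{e:rec}
c_k\subseteq\mathsf B(c_{k+1},c_{k+2})\qquad(k\in\Z/3\Z).
\end{equation}
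In a model of $\Grid$ with tiling $\theta$, call $K_{0j}$ \emph{marked} if $\theta(0,j)=\tau_0$. The union of the marked hyperplanes is $c\cap p_{\tau_0}$.

Suppose that the whole specification holds. Each marked hyperplane is connected, so lies in a single $c_k$; call $k$ its colour. Assume there are only finitely many. Order them by $w$ and group them into maximal runs of one colour. A ball that meets two marked hyperplanes meets all those between. So by \eqref{e:rec}, each run of colour $k$ is adjacent to a run of colour $k+1$. For the first run, this must be the following run. Inductively, any later run of colour $k$ is preceded by one of colour $k-1\neq k+1$, so it too is followed by one of colour $k+1$. This is impossible for the last run. Hence $\tau_0$ recurs infinitely often.

Conversely, take a tiling in which $\tau_0$ recurs, and a model from Lemma~\ref{l:grid}. Colour the marked hyperplanes $0,1,2,0,\dots$ in order. Given a point of a marked hyperplane, join it by a perpendicular segment to the next marked hyperplane. A slight extension of this segment at both ends is the diameter of a ball witnessing \eqref{e:rec}.
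\end{proof}

\section{An upper bound for slower-than-light accessibility}\label{s:slow}

Fix a formula $\phi$, with set of subformulas $\Phi$. A \textbf{type} is a subset of $\Phi$ that respects $\neg$ and $\vee$.

\begin{definition}
A \textbf{sample} is a sequence $(z_k,\mu_k)_{k\in\N}$ of points and types, with $\phi\in\mu_0$, and with $\mu_k=\mu_l$ whenever $z_k=z_l$. It determines the set $Z=\{z_k\mid k\in\N\}$ and, for the temporal formulas in $\Phi$, the open sets
\[
O_{\F\psi}=\down\{z_k\mid\psi\in\mu_k\},\qquad O_{\P\psi}=\up\{z_k\mid\psi\in\mu_k\}.
\]
A \textbf{labelling} of the sample is a map $\lambda$ from $M$ to types such that $\lambda(z_k)=\mu_k$ for all $k$, and such that the following and their duals hold for all $x\in M$ and $\F\psi\in\Phi$:
\begin{enumerate}[(L1)]
\item if $\psi\in\lambda(x)$, then $x\in\overline{O_{\F\psi}}$;
\item if $x\in O_{\F\psi}$, then $\F\psi\in\lambda(x)$.
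\end{enumerate}
The labelling is \textbf{exact} if the converses of (L2) and its dual also hold.
\end{definition}

A sample can be coded by a single real.

\begin{lemma}[samples]\label{l:sample}
The formula $\phi$ is satisfiable over $(M,\prec)$ if and only if some sample has an exact labelling. The property of having an exact labelling is arithmetical in the sample, uniformly in $\phi$.
\end{lemma}

Thus satisfiability over $(M,\prec)$ is $\Sigma^1_1$. With Theorem~\ref{t:hard}, this proves Theorem~\ref{main}(i).

\section{Lightspeed accessibility with two space dimensions}\label{s:two}

In this section $m=2$. We begin with the lower bound, over $\leq$. Here $L$ is a line, which we identify with $\R$ by means of $w$.

Call $J\subseteq\R$ \textbf{thick} if every real belongs to a nondegenerate closed interval that is either contained in $J$ or disjoint from $J$. Thickness is expressed by
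\begin{equation}\label{e:thick}
J\subseteq\mathsf B(J,L\setminus J),\qquad L\setminus J\subseteq\mathsf B(L\setminus J,J).
\end{equation}

The fractional parts of the numbers $j\sqrt2$, for $j\in\N$, are dense in $(0,1)$. So for each finite sequence $\sigma$ of natural numbers we can computably choose a rational closed interval $I_\sigma\subseteq(0,1)$ of length at most $2^{-|\sigma|}$, and four such fractional parts in $I_\sigma$, satisfying
\[
a_\sigma<b_\sigma<I_{\sigma0}<I_{\sigma1}<I_{\sigma2}<\dots<a'_\sigma<b'_\sigma.
\]
For a nonempty tree $\mathcal T$ of such sequences, put $A(\mathcal T)=\{a_\sigma,a'_\sigma\mid\sigma\in\mathcal T\}$ and $B(\mathcal T)=\{b_\sigma,b'_\sigma\mid\sigma\in\mathcal T\}$.

\begin{lemma}[trees]\label{l:tree}
The tree $\mathcal T$ is well-founded if and only if there is a thick set $J$, with $J+1=J$, that contains $A(\mathcal T)$ and is disjoint from $B(\mathcal T)$.
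\end{lemma}

We use Wang's standard encoding of computations \cite{Wang,BGG}, in which successive columns of a tiling are successive configurations. Given a Turing machine whose inputs are infinite words over a finite alphabet $\Gamma$, one can compute a tile system $T$, a subset $T_0$, and a map $\gamma\colon T\to\Gamma$ with this property: the inputs on which the machine runs forever are exactly the words $(\gamma(\theta(0,j)))_{j\in\N}$ for tilings $\theta$ with $\theta(0,0)\in T_0$.

\begin{theorem}\label{t:two}
Satisfiability over $(M_2,\leq)$ is $\Sigma^1_2$-hard.
\end{theorem}

\begin{proof}
By the normal form theorem, any $\Sigma^1_2$ set of numbers can be written as
\[
X=\{\nu\mid\mathcal T_{\nu,r}\text{ is well-founded for some }r\in2^\N\},
\]
where the nonempty tree $\mathcal T_{\nu,r}$ is uniformly computable from $\nu$ and $r$. Let $J_0=[0,\frac12)+\Z$. Given $\nu$, construct a machine that reads three infinite binary words $r,s,s'$ in parallel, and halts exactly if for some $j$ one of the following holds.
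\begin{enumerate}[(a)]
\item $s_j$ differs from the truth value of `$j\sqrt2\in J_0$'.
\item The fractional part of $j\sqrt2$ is in $A(\mathcal T_{\nu,r})$ and $s'_j=0$, or is in $B(\mathcal T_{\nu,r})$ and $s'_j=1$.
\end{enumerate}
Take $\Grid$ for the corresponding tile system, and require $K_0\subseteq\bigcup_{\tau\in T_0}p_\tau$.

We have $K_0=\{0\}$ and $K_1=\{\frac12\}$. Requiring a chosen side of $K_1$ to contain $K_0$, we can define $[0,\frac12)$ and $[-\frac12,0)=\rho_{K_0}((0,\frac12])$. By Lemma~\ref{l:ops}(iv), we can apply $f$ to arbitrary sets. So we can specify $J_0$, as the $f$-invariant subset of $L$ that contains the first of these intervals and avoids the second. Add a variable $J\subseteq L$ satisfying $f(J)=J$ and \eqref{e:thick}. Finally, for each $\tau$, require $c\cap p_\tau$ to be contained in $J_0$ if the second bit of $\gamma(\tau)$ is $1$, and disjoint from $J_0$ otherwise. Do the same for $J$ and the third bit.

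In any model, the machine runs forever on an input $r,s,s'$ in which $s_j$ and $s'_j$ record whether $j\eta\in J_0$ and whether $j\eta\in J$. The bits $s_1,s_2,s_4,\dots$ determine the binary expansion of $\eta$ modulo $1$. Since (a) never occurs, $\eta-\sqrt2\in\Z$. Since (b) never occurs, $J$ contains $A(\mathcal T_{\nu,r})$ and avoids $B(\mathcal T_{\nu,r})$. So $\nu\in X$, by Lemma~\ref{l:tree}.

Conversely, if $\mathcal T_{\nu,r}$ is well-founded, take $J$ from Lemma~\ref{l:tree}, and let $s_j,s'_j$ record whether $j\sqrt2$ is in $J_0$ and in $J$. The machine runs forever on $r,s,s'$, and the resulting tiling gives a model by Lemma~\ref{l:grid}.
\end{proof}

For the upper bound we work over $<$. A formula $\F\psi$ can now also hold on $\partial O_{\F\psi}$, because of a witness further along a light line. We shall see that outside a countable set, these light lines interact in a locally finite way.

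\begin{definition}
Fix a sample. Its \textbf{fronts} are the finitely many sets $\partial O_\chi$. Write $x\lessdot y$, and say $x$ and $y$ are \textbf{linked}, if $x<y$ and some front contains both.

By (F3), a light line $\ell$ meets each front in a closed convex set. The endpoints of these sets are the \textbf{breakpoints} of $\ell$. A \textbf{cell} on $\ell$ is a connected component of $\ell$ minus its breakpoints that is contained in some front.

A point $x$ of a front is a \textbf{junction} if that front contains three points $>x$, or three points $<x$, on three different light lines through $x$. The sample is \textbf{rich} if $Z$ contains every junction.
\end{definition}

\begin{lemma}[cells]\label{l:cell}
\begin{enumerate}[(i)]
\item For each $\chi$, each cell lies within one of $O_\chi$, $\partial O_\chi$ and $M\setminus\overline{O_\chi}$.
\item If $x$ is in a cell on $\ell$, then every point linked to $x$ is on $\ell$. Distinct cells are disjoint.
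\item There are only countably many junctions.
\end{enumerate}
\end{lemma}

\begin{definition}
A labelling $\lambda$ is \textbf{good} if the following and their duals hold for all $x\in M$ and $\F\psi\in\Phi$.
\begin{enumerate}[(L1)]\setcounter{enumi}{2}
\item If $x\lessdot y$ and $\psi\in\lambda(y)$, then $\F\psi\in\lambda(x)$.
\item If $\F\psi\in\lambda(x)$ and $x\notin O_{\F\psi}$, then $\psi\in\lambda(y)$ for some $y$ with $x\lessdot y$. Moreover $y$ can be chosen so that either $y\in Z$, or else $x\notin Z$ and $y$ lies in no cell that meets $Z$.
\end{enumerate}
\end{definition}

\begin{lemma}[good labellings]\label{l:good}
The formula $\phi$ is satisfiable over $(M_2,<)$ if and only if some rich sample has a good labelling.
\end{lemma}

\begin{lemma}[compactness]\label{l:compact}
The set of rich samples that have a good labelling is $\Pi^1_1$, uniformly in $\phi$.
\end{lemma}

Thus satisfiability over $(M_2,<)$ is $\Sigma^1_2$. With Theorem~\ref{t:two}, this proves Theorem~\ref{main}(ii).

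\section{Lightspeed accessibility with three or more space dimensions}\label{s:three}

When $m\geq3$, there can be uncountably many junctions, and Lemma~\ref{l:ops}(v) exploits them to project arbitrary sets. This lets us express equations between sets of reals. Their use is in the spirit of Je\.z and Okhotin's work on equations between sets of integers \cite{JO}.

\begin{definition}
A \textbf{set system} is a finite list of equations between terms and of conditions `$X$ is closed'. Variables range over subsets of $\R$. Terms are built from variables and the constants $\{0\}$, $\{1\}$, $[0,1]$, using the Boolean operations and
\[
X+Y=\{x+y\mid x\in X,\ y\in Y\},\qquad -X=\{-x\mid x\in X\},\qquad 2X=\{2x\mid x\in X\}.
\]
\end{definition}

\begin{lemma}[addition]\label{l:add}
For $m\geq3$, solvability of set systems reduces to satisfiability over $(M_m,\leq)$.
\end{lemma}

\begin{lemma}[set systems]\label{l:system}
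From a $\Sigma^2_1$ sentence we can compute a set system that is solvable if and only if the sentence is true.
\end{lemma}

These lemmas show that satisfiability over $(M_m,\leq)$ is $\Sigma^2_1$-hard. The upper bound is immediate: a formula is satisfiable if there exist finitely many subsets of $\R^{m+1}$ satisfying a first-order condition over the real field. This proves Theorem~\ref{main}(iii), and so completes the proof of that theorem.

One consequence concerns the spacetime of ordinary special relativity.

\begin{corollary}
There is a temporal formula that, provably in $\mathsf{ZFC}$, is valid over $(M_3,\leq)$ if and only if the continuum hypothesis fails.
\end{corollary}

\begin{proof}
The continuum hypothesis holds if and only if $\mathcal P(\N)$ has a linear order in which each element has countably many predecessors. This is a $\Sigma^2_1$ sentence. Apply Lemmas~\ref{l:system} and~\ref{l:add}, and negate the resulting formula.
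\end{proof}

\section{Distinguishing the dimensions}\label{s:dim}

\begin{theorem}
For each of the four accessibility relations and each $m\geq1$, the temporal logic of $M_{m+1}$ is strictly contained in that of $M_m$.
\end{theorem}

\begin{proof}
Forgetting the last space coordinate is a surjective bounded morphism $M_{m+1}\to M_m$, both for the relation and for its converse. This gives the inclusion.

For strictness, it suffices to treat the reflexive relations. Name $m+2$ null hyperplanes $\ip x{n_i}=\kappa_i$, and require that however one side of each is chosen, the chosen sides have a common point. Null vectors span $M_{m+1}$, so there we can choose the $n_i$ linearly independent, and the specification is satisfiable by Lemma~\ref{l:null}. In a model over $M_m$, there would be a nontrivial relation $\sum_ia_in_i=0$, making $\sum_ia_i(\ip x{n_i}-\kappa_i)$ constant. But this function is positive for one choice of sides and negative for the opposite choice.
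\end{proof}

\section*{Appendix}

\proofof{l:ray}{rays}
Take $x<x'$ in $\partial D$. By (F3), the vector $n=x'-x$ is null, and the $s\geq0$ with $x+sn\in\partial D$ form a closed interval containing $[0,1]$. Suppose it has a greatest element $s$. There is $y\in\partial D$ with $x<x+sn<y$. As $x\not\prec y$, (F1) places $y$ further along the same line, a contradiction.

\proofof{l:null}{null hyperplanes}
\emph{The relation $\leq$.} Assume (A1)--(A3). Each $b_i$ is nonempty, since $d\subseteq\F b_i$. For $i\neq j$, no point of $b_i$ is comparable with a point of $b_j$, and
\[
d=\F b_i\cap\F b_j,\qquad e=\P b_i\cap\P b_j.
\]
So $d$ is a past set, $e$ is a future set, and both are nonempty.

We show that $d$ is open. Given $x\in d$, choose $x'\in d$ with $x<x'$, and $y_i\in b_i$ with $x'<y_i$. The $y_i$ are pairwise incomparable, so by (F1), $x\not\prec y_i$ for at most one $i$. Thus $x$ lies in an open set $\down b_i\cap\down b_j\subseteq d$. Dually, $e$ is open. Hence $\partial d$ and $\partial e$ are contained in $b_1\cup b_2\cup b_3$.

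If $x\in\partial d$, then (A3) gives $x'<x$ in the same $b_i$, and $x'\in\overline d\setminus d=\partial d$. So the dual of Lemma~\ref{l:ray} applies to $\partial d$, and likewise Lemma~\ref{l:ray} applies to $\partial e$. The vertical line through a point of $b_i$ meets $\partial d$ and $\partial e$ at points $z_i\leq y_i$. We obtain rays $z_i-sn_i$ in $\partial d$ and $y_i+sn_i'$ in $\partial e$, where $s\geq0$ and $n_i,n_i'$ are null. Comparable points lie in the same $b_j$, so $z_i$, $y_i$ and both rays lie in $b_i$.

Let $i\neq j$. No point $z_j-sn_j$ belongs to $\F b_i$, so (F2) gives
\[
\ip{z_j-sn_j-y_i}{n_i'}\geq0\qquad\text{for all }s\geq0.
\]
Therefore $\ip{n_j}{n_i'}=0$, which means that $n_j$ and $n_i'$ are parallel. As there are three indices, all six vectors are parallel to a single null $n$. Put $u(x)=\ip xn$. Taking $s=0$ gives $u(y_i)\leq u(z_j)\leq u(y_j)$ for all $i\neq j$, so all these numbers have a common value $\kappa$. By (F2), $\{u<\kappa\}\subseteq\F b_1\cap\F b_2=d$, and dually $\{u>\kappa\}\subseteq e$. Since $d$ and $e$ are open and disjoint, both inclusions are equalities.

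For the converse, when $m\geq2$ a null hyperplane consists of infinitely many light lines. Share them among $b_1,b_2,b_3$, giving each at least one. Then (A1)--(A3) follow from (F2) and our choice of $q$.

\smallskip
\emph{The relation $\preceq$.} Assume (B1)--(B4). By (B2), the sets $d,a_1,a_2$ are open past sets; dually, $e$ is an open future set. Put $B_i=M\setminus(a_i\cup e)$, so that $a_i\cap d=a_i\cap\F B_i$.

Let $x\in\partial d$. Then $x\notin e$, so some $a_i$ contains the closed Euclidean ball about $x$ of some radius $2\varepsilon>0$. Take $x_k\in d$ converging to $x$ and within $\varepsilon$ of it. Each $x_k$ is in $\F B_i$, so $x_k\prec y_k$ for some $y_k\in B_i$, which lies outside the ball. Let $x_k'$ be the point at distance $\varepsilon$ from $x_k$ on the segment to $y_k$. Then $x_k'\in a_i\cap\F B_i\subseteq d$. A subsequence converges to some $x'\in\overline d$ with $x<x'$. As $x\notin d$, we have $x'\notin d$, so $x'\in\partial d$.

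By Lemma~\ref{l:ray} and (F2), for each $x\in\partial d$ there is a null hyperplane through $x$ whose past side is contained in $d$. Each point of $d$ is vertically below a point of $\partial d$, so $d$ is the union of these past sides. Dually, $e$ is a union of future sides of null hyperplanes. A past side and a future side can be disjoint only if the hyperplanes are parallel. So there are a null $n$ and numbers $\kappa\leq\kappa'$ such that, for $u(x)=\ip xn$, we have $d=\{u<\kappa\}$ and $e=\{u>\kappa'\}$.

It remains to show $\kappa=\kappa'$. Suppose $u(x)<\kappa'$. Then $x\in a_i$ for some $i$. Two nonempty past sets intersect, so $a_i\cap d\neq\emptyset$, and hence $B_i\neq\emptyset$. By (F3), the complement of $a_i$ is closed upwards under $\leq$. Moving vertically upwards from a point of $B_i$, we find $y\in B_i$ with $u(y)=\kappa'$, and then the whole ray $y+sn$, for $s\geq0$, lies in $B_i$. By (F2), $x\in\F B_i$, so $x\in d$. Thus $\kappa=\kappa'$.

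For the converse, take $y_1,y_2$ on different light lines of the hyperplane, and let $a_i=\{x\mid y_i\not\leq x\}$, an open past set. By (F2), $B_i$ is the ray $\{y_i+sn\mid s\geq0\}$, and $\F B_i=d\cup B_i$. The two rays are disjoint, so (B2) and (B3) hold. Define $a_i'$ dually.

\proofof{l:slide}{sliding}
Use coordinates as in \eqref{e:coords}, with $h=\{u=0\}$ and $h'=\{v=0\}$. Let $x=(0,v,\vec y)$ and $\psi=\H(d\to\F\alpha)$.

Suppose $\psi$ holds at $x$. For each $\varepsilon>0$, the formula $\F\alpha$ holds at $(-\varepsilon,v-\varepsilon,\vec y)$. So $v\leq\varepsilon$, and there is $\vec y'\in\alpha$ with $|\vec y'-\vec y|^2\leq\varepsilon(\varepsilon-v)$. Hence $v\leq0$ and $\vec y\in\overline\alpha$.

Conversely, suppose $\vec y\in\overline\alpha$, and that $v\leq0$ if the relation is $\preceq$, or $v<0$ if it is $\leq$. Let $x$ be accessible from $z\in d$. In either case (F1) gives $z\prec(0,0,\vec y)$. The open set $\up\{z\}$ therefore meets $\alpha$. So $\psi$ holds at $x$.

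Within $h$, the relation $\preceq$ is the identity, and $\leq$ is the order along light lines. Thus $h\wedge\P(h\wedge\psi)$ is $\{(0,v,\vec y)\mid\vec y\in\overline\alpha,\ v\leq0\}$ over $\preceq$, and is all of $\overline\alpha+\R n$ over $\leq$. The other disjunct of $\mathsf S_h\alpha$ is dual, and the result follows.

\proofof{l:ops}{Euclidean operations}
Let $K=h\cap L$. By Lemma~\ref{l:slide} and \eqref{e:reflect}, the formulas
\[
L\wedge\mathsf S_{h_1}\alpha\qquad\text{and}\qquad
L\wedge\mathsf S_{h_2}(h_2\wedge\mathsf S_h(h\wedge\mathsf S_{h_1}\alpha))
\]
give (i) and (ii). By \eqref{e:coords}, the past of a point $(u,v,\vec y)$ of $e_1\cap e_2$ meets $L$ in the ball with centre $\vec y$ and radius $\sqrt{uv}$. So $L\wedge\F(e_1\wedge e_2\wedge\P\alpha\wedge\neg\P\beta)$ gives (iii).

Now work over $\leq$. For a subset $\alpha$ of a named null hyperplane $h$, the formula $\mathsf T_h\alpha=h\wedge(\F\alpha\vee\P\alpha)$ defines the union of the light lines of $h$ that meet $\alpha$. Replacing $\mathsf S$ by $\mathsf T$ in (ii) gives (iv).

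For (v), name a null hyperplane $h'\subseteq e_1$; thus $h'=\{u=s\}$ for some $s>0$. Add a variable $k\subseteq K$, and use (i) to require that $k$ and $K\setminus k$ are both dense in $K$. This can be arranged because $\dim K=m-2\geq1$. Let
\[
Q=h'\wedge\bigl(\P k\leftrightarrow\neg\P(K\wedge\neg k)\bigr).
\]
The past of $(s,v,\vec y)$ misses $L$ if $v<0$, and otherwise meets it in the closed ball with centre $\vec y$ and radius $\sqrt{sv}$. This ball meets exactly one of $k$ and $K\setminus k$ if and only if it meets $K$ in a single point. Hence
\[
Q=\{(s,v,\vec y)\mid sv=\operatorname{dist}(\vec y,K)^2\},
\]
and the only point of $K$ in the past of such a point is the orthogonal projection $\pi(\vec y)$. The formula $\alpha'=Q\wedge\mathsf T_{h'}(h'\wedge\mathsf T_{h_2}\alpha)$ defines the points of $Q$ with $\vec y\in\alpha$. So $\alpha''=Q\wedge\P(K\wedge\F\alpha')$ defines those with $\pi(\vec y)\in\pi(\alpha)$. Finally, $L\wedge\mathsf T_{h_2}(h_2\wedge\mathsf T_{h'}\alpha'')$ defines $\pi^{-1}(\pi(\alpha))=\Diamond_K\alpha$.

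\proofof{l:grid}{grids}
By (G1), (G2) and induction, each $K_{ij}$ is covered by the $p_\tau$. It is connected, and the $p_\tau$ are finitely many disjoint closed sets, so it lies in exactly one of them. This defines $\theta$, which is a tiling by (G2). By (G3), $c$ contains each $K_{0j}$. Given a point of $c$, we may apply $g^{-1}$ without leaving $c$ for as long as $w>0$. Each step lowers $w$ by $\eta$, and $w\geq0$ on $c$, so we eventually reach $K_0$. Hence $c=\bigcup_jK_{0j}$.

Conversely, choose the hyperplanes so that $\eta=\sqrt2$. The numbers $i+j\sqrt2$, for $i,j\in\N$, are distinct, and any bounded interval contains only finitely many. So the $K_{ij}$ are pairwise disjoint and every union of them is closed. Put $p_\tau=\bigcup\{K_{ij}\mid\theta(i,j)=\tau\}$ and $c=\bigcup_jK_{0j}$.

\proofof{l:sample}{samples}
Given a model of $\phi$, label each point with its true type. Choose a countable $Z$ that is dense in the set of points of each type, with $\phi$ true at $z_0$. Then $O_{\F\psi}=\down\psi$ and $O_{\P\psi}=\up\psi$, so the labelling is exact.

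Conversely, let $\lambda$ be exact, and put $A_\psi=\{x\mid\psi\in\lambda(x)\}$. For $\F\psi\in\Phi$, we have
\[
\{z_k\mid\psi\in\mu_k\}\subseteq A_\psi\subseteq\overline{O_{\F\psi}},
\]
so (F3) gives $\down A_\psi=O_{\F\psi}=A_{\F\psi}$, and dually. Interpret each variable $p$ as $A_p$. By induction, each $\psi\in\Phi$ holds exactly on $A_\psi$, so $\phi$ holds at $z_0$.

The conditions on an exact labelling concern one point at a time. So one exists if and only if each $\mu_k$ is permitted at $z_k$, which is arithmetical, and some type is permitted at each point. Each of $O_\chi$ and $M\setminus\overline{O_\chi}$ is the union of a family of rational open boxes that is arithmetical in the sample. The set of points at which no type is permitted is a Boolean combination of these open sets. Its emptiness therefore amounts to finitely many inclusions $U\subseteq V$ between open sets presented in the same way. By the Heine--Borel theorem, $U\subseteq V$ if and only if each rational closed box covered by finitely many boxes of $U$ is covered by finitely many boxes of $V$. This is arithmetical.

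\proofof{l:tree}{trees}
If $\mathcal T$ has an infinite branch, the intervals $I_\sigma$ along it shrink to a point that is approached from both sides by $A(\mathcal T)$ and by $B(\mathcal T)$. No set separating these two can be thick.

Suppose $\mathcal T$ is well-founded, and let $Y=A(\mathcal T)\cup B(\mathcal T)$. By induction on the rank of $\sigma\in\mathcal T$, the set $Y\cap I_\sigma$ is well-ordered: it consists of two points, then a sum of at most $\omega$ well-orders, then two points. So for each real $x$ there is a least $x^+\in Y+\Z$ with $x^+>x$. Let $J$ be the union of the intervals $[a,a^+)$ for $a\in A(\mathcal T)+\Z$. Then $J+1=J$, and $J$ contains $A(\mathcal T)$ and avoids $B(\mathcal T)$. Each interval $[x,x^+)$ is contained in $J$ or disjoint from it, so $J$ is thick.

\proofof{l:cell}{cells}
A cell contains no breakpoint of its line, so it is contained in or disjoint from each front. As it is connected, (i) follows.

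By (F1) and (F3), the following holds.
\begin{quote}
$(*)$ If $x$ is an interior point of a segment of a light line $\ell$, and the segment lies in a front, then every point of that front comparable with $x$ lies on $\ell$.
\end{quote}
With (i), this gives the first part of (ii). Hence cells that meet are on the same line, and so are equal.

For (iii), fix a front. By duality, it suffices to count the junctions $x$ having three points $x+2n_i$ in that front, with the $n_i$ null and pairwise nonparallel. Assign to $x$ the union of the three segments from $x$ to $x+n_i$, a triod in the front. By $(*)$, a noncentral point of one triod is not the centre of another. If two triods with different centres shared a noncentral point, then by $(*)$ both centres would lie below it on one light line. The later centre would then be a noncentral point of the other triod. So the triods are pairwise disjoint. The front is homeomorphic to $\R^2$, and by Moore's theorem \cite{Moo}, any family of pairwise disjoint triods in the plane is countable.

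\proofof{l:good}{good labellings}
In any labelling, (L1) and (F3) imply
\begin{equation}\label{e:link}
x<y,\quad\psi\in\lambda(y),\quad x\notin O_{\F\psi}\quad\Longrightarrow\quad x,y\in\partial O_{\F\psi},\text{ and so }x\lessdot y.
\end{equation}
Let $\lambda$ be good. If $x<y$ and $\psi\in\lambda(y)$, then $\F\psi\in\lambda(x)$, by (L2), \eqref{e:link} and (L3). If $\F\psi\in\lambda(x)$, then there is such a $y$, by the definition of $O_{\F\psi}$ or by (L4). The duals hold too, so $\lambda$ gives a model of $\phi$, as in Lemma~\ref{l:sample}.

Conversely, take a model and its labelling by true types. Start with a countable $Z$ that is dense in the set of points of each type, with $\phi$ true at $z_0$. Enlarging $Z$ does not change the sets $O_\chi$, and so does not change the cells or junctions. By Lemma~\ref{l:cell}, in $\omega$ steps we can enlarge $Z$ to a countable set that contains
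\begin{itemize}
\item every junction;
\item a witness for each $\F\psi$ or $\P\psi$ in $\Phi$ that holds at a point of $Z$;
\item for each cell meeting $Z$ and each type, a cofinal and coinitial subset of the points of that type in that cell.
\end{itemize}
Conditions (L1)--(L3) are clear. In (L4), every witness $y$ is linked to $x$, by \eqref{e:link}. If $x\in Z$, there is a witness in $Z$. If $y$ lies in a cell meeting $Z$, we can replace it by a point $y'\geq y$ of $Z$ with the same type. So the labelling is good.

\proofof{l:compact}{compactness}
Being a junction is $\Sigma^1_1$, so being rich is $\Pi^1_1$. Fix a rich sample.

\smallskip
\emph{A locally finite problem.} Partition $M$ into \emph{pieces}: the cells disjoint from $Z$, and the singletons of all remaining points. A piece is \emph{ordinary} if it is not contained in a cell that meets $Z$. By Lemma~\ref{l:cell}(i) and (ii), for distinct pieces $p,p'$, the relation $x\lessdot y$ holds for all $x\in p$ and $y\in p'$, or for none. So we may speak of linked pieces. If $p$ is disjoint from $Z$, let $N(p)$ be the set of other ordinary pieces linked to $p$. Otherwise let $N(p)=\emptyset$.

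A point $x\notin Z$ is not a junction, so the points linked to it lie on finitely many light lines. Each such point is a breakpoint of one of these lines or belongs to a cell on it. Hence every $N(p)$ is finite.

The \emph{profile} of an assignment $\lambda$ of types to the points of a piece $p$ is the set of triples
\[
\bigl(\lambda(x),\ \{\lambda(y)\mid y\in p,\ x<y\},\ \{\lambda(y)\mid y\in p,\ y<x\}\bigr)\qquad(x\in p).
\]
There are finitely many profiles. It is decidable which of them are possible for a cell, because this amounts to satisfiability of a temporal formula over the ordered real line, which is decidable \cite{BG}.

Given the sample, whether $\lambda$ is a good labelling depends only on the profiles of the pieces. Indeed, agreement with the sample, (L1) and (L2) each constrain one profile, and (L3) constrains one profile or two linked ones. Condition (L4) for the points of $p$ constrains only the profiles of $p$ and the members of $N(p)$, since the types of witnesses in $Z$ can be read from the sample. The same goes for the duals. Different pieces can be labelled independently. So by Tychonoff's theorem, a good labelling exists if and only if the following holds.
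\begin{quote}
$(\dagger)$ For all points $x_1,\dots,x_k$ in distinct pieces $p_1,\dots,p_k$, there are possible profiles for these pieces that satisfy the constraints other than (L4) and its dual, and such that for each $i$, either $N(p_i)\not\subseteq\{p_1,\dots,p_k\}$, or (L4) and its dual hold on $p_i$ with witnesses in $Z\cup p_1\cup\dots\cup p_k$.
\end{quote}

\smallskip
\emph{The complexity of $(\dagger)$.} The position of a point (inside, on the boundary of, or outside each $O_\chi$) is arithmetical in the point and the sample. So is the relation $\lessdot$. A point $x$ lies in a cell if and only if it lies in some front and, for some rational $\varepsilon>0$, there is a null $n$ with time coordinate $\varepsilon$ such that $x\pm n$ lie in every front containing $x$. For fixed $\varepsilon$, this asks whether a closed subset of a circle is nonempty, which is arithmetical by the Heine--Borel theorem. Two points of cells lie in the same cell if and only if they are equal or linked and have the same position relative to each $O_\chi$. This is because position changes monotonically along a light line. It follows that lying in the same piece, and lying in an ordinary piece, are also arithmetical.

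It remains to consider the clause $N(p_i)\not\subseteq\{p_1,\dots,p_k\}$, which requires $x_i\notin Z$. For $x\notin Z$, let $Y(x)$ be the set of points linked to $x$ that either lie in no cell or have rational time coordinate. This set is countable, and is arithmetical in $x$ and the sample. The clause says that $x_i\notin Z$ and that some point of $Y(x_i)$ lies in an ordinary piece other than $p_1,\dots,p_k$.

We use two standard theorems. Every member of a countable $\Sigma^1_1(a)$ set of reals is $\Delta^1_1(a)$ \cite[4F.1]{Mos}, and $\Pi^1_1$ is closed under the quantifier $\exists y\in\Delta^1_1(a)$ \cite[4D.3]{Mos}. Together they show that, for rich samples, the clause is equivalent to a $\Pi^1_1$ condition. It occurs positively in $(\dagger)$, and the choice of profiles is finite. Hence $(\dagger)$ is $\Pi^1_1$.

\proofof{l:add}{addition}
Name hyperplanes $K_1,\dots,K_4$ of $L$, and require
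\[
K_1\neq K_2,\qquad\rho_{K_1}(K_2)=K_2,\qquad\rho_{K_3}(K_1)=K_2.
\]
Then $K_1$ and $K_2$ are perpendicular, and $K_3$ bisects an angle between them. Require also that $K_4$ lies in a chosen side $S_1$ of $K_1$, and that $K_1$ lies in a chosen side $S_4$ of $K_4$. These conditions can be met. Whenever they are, $L$ has Cartesian coordinates $(x,y,\vec z)\in\R\times\R\times\R^{m-3}$, for a suitable unit of length, in which
\[
K_1=\{x=0\},\qquad K_2=\{y=0\},\qquad K_3=\{x=y\},\qquad K_4=\{x=1\}.
\]
Represent the variables of the set system by subsets of $K_2$. For each $\vec z$, such a subset $X$ has a slice $\{x\mid(x,0,\vec z)\in X\}\subseteq\R$. On every slice simultaneously, the constants $\{0\},\{1\},[0,1]$ are defined by $K_2\cap K_1$, $K_2\cap K_4$ and $K_2\cap\overline{S_1}\cap\overline{S_4}$, and the operations by
\begin{align*}
X+Y&=K_2\cap\Diamond_{K_3}\bigl(\Diamond_{K_2}X\cap\Diamond_{K_1}\rho_{K_3}(Y)\bigr),\\
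2X&=K_2\cap\Diamond_{K_3}(K_3\cap\Diamond_{K_2}X),\qquad\qquad -X=\rho_{K_1}(X).
\end{align*}
Here the arguments of $\Diamond_{K_3}$ are, slice by slice, $X\times Y$ and $\{(x,x)\mid x\in X\}$, and $\Diamond_{K_3}$ moves along the lines on which $x+y$ is constant. Take complements relative to $K_2$, and translate closedness using Lemma~\ref{l:ops}(i). In a model of the translated system, the slices at $\vec z=\vec0$ solve the original system. Conversely, a solution gives a model in which all slices are the same.

\proofof{l:system}{set systems}
We first compute a first-order sentence $\xi$, in a relational language containing $\subseteq$, that holds in some expansion of $(\mathcal P(\N),\subseteq)$ exactly if the given sentence is true. Represent numbers by atoms, and membership by inclusion. Add relation symbols for the existentially quantified family of sets, and for zero, successor, addition and multiplication on the atoms. Include Dedekind's axioms and the recursion equations in $\xi$. Induction for \emph{all} sets of atoms is a first-order statement here, so these axioms force a copy of the standard model with its full power set.

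Replace equality by mutual inclusion. By Tarski's elimination of substitutions \cite{HMT}, we may assume that each added symbol $R$, of arity $l$, occurs only as $R(x_0,\dots,x_{l-1})$. Explicitly, reserve these variables, and replace $R(y_0,\dots,y_{l-1})$ by
\[
\exists x_0\dots\exists x_{l-1}\Bigl(\bigwedge_{i<l}(x_i\subseteq y_i\wedge y_i\subseteq x_i)\wedge R(x_0,\dots,x_{l-1})\Bigr).
\]
Let the variables of $\xi$ be $x_0,\dots,x_{k-1}$. Put $b=2^{k+1}$ and $\Delta=\{0,\dots,2^k-1\}$, and write $s_i$ for the $i$th binary digit of $s\in\Delta$. For $D\subseteq\Delta$ with $0\in D$, let $C_D$ be the set of reals in $[0,1]$ that have a base-$b$ expansion $0.s^{(0)}s^{(1)}\dots$ with all digits in $D$. A finite family of contractions has a unique nonempty compact invariant set \cite{Hut}. So $C_D$ is the unique solution of the set system
\[
X\text{ is closed},\qquad\{0\}\subseteq X\subseteq[0,1],\qquad bX=X+D.
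\]
Here the dilation $bX$ is obtained by repeated doubling, and $D$ is built from $\{0\}$ and $\{1\}$ by sums and unions. We may therefore use each $C_D$ as a constant.

Code $(A_0,\dots,A_{k-1})\in\mathcal P(\N)^k$ by the real $\sum_{i<k}\sum_{j\in A_i}2^ib^{-j-1}$. Since $b-1\notin\Delta$, this is a bijection onto $C_\Delta$. Put $U_i=C_{\{0,2^i\}}$ and $W_i=C_{\{s\mid s_i=0\}}$. Addition is a bijection $W_i\times U_i\to C_\Delta$, in which the second summand carries $A_i$ and the first carries the other coordinates. Thus if $X\subseteq C_\Delta$ codes a relation, its existential quantification over $x_i$ is coded by
\[
\mathsf E_iX=\bigl((X+(-U_i))\cap W_i\bigr)+U_i.
\]
The formula $x_i\subseteq x_j$ is coded by $C_{\{s\mid s_i\leq s_j\}}$. For each added symbol $R$ of arity $l$, take a variable $X_R\subseteq C_\Delta$ with $\mathsf E_iX_R=X_R$ for $l\leq i<k$. The possible values of $X_R$ correspond exactly to the $l$-ary relations on $\mathcal P(\N)$. Using Boolean operations within $C_\Delta$ and the $\mathsf E_i$, we obtain a term coding the set of assignments that satisfy $\xi$. Equate this term with $C_\Delta$. The resulting system is solvable if and only if $\xi$ holds in some expansion.

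\end{document}
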